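# STURDY: STable Uniform Recovery with an orDer-optimal number of intensitY measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efficient schemes that recover *every* $k$-sparse vector in $\mathbb C^n$ from $O(k)$ measurements, with or without phases, have so far relied on Prony's method. For large $n/k$ that method needs $\Omega(k\log(n/k))$ bits of each measurement. We give a matrix with $O(k)$ rows and a deterministic decoder, called STURDY, with three properties. (a) It recovers all $k$-sparse vectors, up to a global phase, from their intensity measurements. (b) It tolerates adversarial noise and loses only $\mathrm{polylog}\,n$ bits of precision. (c) It uses $k\,\mathrm{polylog}\,n$ arithmetic operations per bit of accuracy. For linear measurements the same method approaches the information-theoretic limit: $(2+\epsilon)k$ rows allow polynomial-time recovery of all $k$-sparse vectors, with noise sensitivity depending only on $k/n$ and $\epsilon$.

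## I. Introduction

**Compressive Phase Retrieval:** An unknown $x\in\mathbb C^n$, close to a $k$-sparse vector, is observed through $b=|Ax|+e$. The modulus is entrywise, $e$ is noise, and $A\in\mathbb C^{m\times n}$ may be designed. A scheme is *uniform* if one matrix works for all $x$ and $e$. Its *sensitivity* $\kappa$ is the factor by which it amplifies noise, so $\log_2\kappa$ is the number of bits of precision lost.

The SUPER algorithm of Cai, Bakshi, Jaggi and Chen [1] uses $O(k)$ measurements and $O(k\log k)$ operations. It succeeds with high probability for each fixed, exactly sparse signal, given noiseless data. The $O(k)$-measurement guarantees of [2] and [3] are also non-uniform.

Uniform schemes have each given up something. Wang and Xu [4] showed that $4k-2$ generic measurements suffice, but no efficient decoder is known for them. Nakos [5] decodes $6k-2$ measurements in $O(k^2)$ exact operations through Prony's method, which is exponentially ill-conditioned. Iwen, Viswanathan and Wang [6] obtain stable recovery in polynomial time, but with $O(k\log(n/k))$ measurements.

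**Compressive Sensing:** The same gap exists when phases are available. Prony's method uses the minimum of $2k$ rows. However, a Vandermonde matrix with $O(k)$ rows nearly annihilates a finite difference on $2k$ adjacent nodes. Its sensitivity is therefore $(n/k)^{\Omega(k)}$ when $n/k$ is large (see also [7]).

Basis pursuit is stable [8], but to be uniform it needs $\Omega(k\log(n/k))$ rows, whatever the matrix [9]. For Gaussian matrices and fixed small $k/n$, its threshold lies well above $2k$ [10]. Fewer rows are known to suffice for a fixed signal [11], [12], for signals with a known empirical distribution [13], and for signals over a finite alphabet [14].

We know of no earlier scheme, with or without phases, that is uniform, has $O(k)$ rows for all $n$, decodes in polynomial time, and has sensitivity subexponential in $k$.

| Notation | Definition |
|---|---|
| $x_{[k]}$ | A best $k$-term approximation of $x$ |
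| $\sigma_k(x)$ | $\Vert x-x_{[k]}\Vert_1$ |
| $x_v$ | $x$ with the entries outside the set $v$ replaced by zero |
| $\mathrm{dist}(\hat x,x)$ | $\min_\Theta\Vert\hat x-e^{\iota\Theta}x\Vert_2$, where $\iota^2=-1$ |

*Table I: Notation for the model.*

### A. Our Contribution

Decoders have random access to the tables that describe the matrix. An operation is a field operation, a comparison or a square root. All implied constants are absolute.

**Theorem 1 (Main theorem).** *For all $n\ge2$ and $1\le k\le n$ there are a matrix $A\in\mathbb C^{m\times n}$, with entries of modulus at most 1, and a deterministic decoder such that:*

1. *$m=O(k)$.*
2. *Let $\|x\|_\infty\le1$, $0<\nu\le1$ and $\sigma_k(x)+\|e\|_\infty\le\nu$. Given $|Ax|+e$ and $\nu$, the decoder returns $\hat x$ with $\mathrm{dist}(\hat x,x)\le2^{O(\log^5n)}\nu$.*
3. *The decoder uses $k(\log n)^{O(1)}\log(2/\nu)$ operations.*

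*A random construction yields such a matrix with probability at least $1-1/n$.*

If polynomial time is allowed, the sensitivity depends on $n$ and $k$ only through their ratio.

**Theorem 2.** *Let $1\le k\le n$ and $0<\epsilon<1$. In each case below there are a matrix $\Phi\in\mathbb R^{m\times n}$, with columns of Euclidean norm at most 1, and a deterministic decoder running in time polynomial in $n$ and $\log(2+1/\nu)$. Whenever $\|x\|_\infty\le1$ and $\sigma_k(x)/\sqrt k+\|e\|_2\le\nu$, the decoder maps $(\Phi x+e,\nu)$ to $\hat x$ with $\|\hat x-x\|_2\le\kappa\nu$.*

- *(a) $m=O(k)$ and $\kappa=2^{O(\log^5(2n/k))}$.*
- *(b) $m\le(2+\epsilon)k$ and $\kappa=2^{(2n/(\epsilon k))^{O(1)}}$.*

*Part (a) also holds for intensity measurements, with a complex matrix and error $\mathrm{dist}(\hat x,x)$.*

For $k\le n/2$, injectivity already requires $2k$ rows, so the constant in (b) is optimal.

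Part (b) also applies to the error-correction problem of Candès and Tao [15]. For $k=\rho n$, the real code $\ker\Phi$ has rate at least $1-(2+\epsilon)\rho$, which approaches the Singleton bound. Decoding the syndrome corrects any $\rho n$ gross errors. Additional dense noise is amplified by a factor independent of $n$.

Section II explains the ideas. Sections III and IV describe the graphs and the measurements, and Section V gives the decoder. Section VI fixes the parameters, Section VII proves the theorems, and Section VIII concludes.

## II. Overview/High-level Intuition

### A. Pieces of the puzzle

*Weighted moments:* We first form a long vector $Wx$ of moments of pieces of $x$, with geometrically decreasing weights. It has more than $n$ entries and is never measured directly.

*Prediction:* A piece with $c$ non-zero entries is determined by $2c$ moments. Suppose $Wx$ is known to accuracy $\delta$. The later moments of the piece have smaller weights, so they can be predicted to an accuracy much finer than $\delta$. Only the entries that cannot be predicted cost measurements.

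*Heavy nodes:* An adversary can crowd the support into one piece, and high-order moments are ill-conditioned. We therefore cap the number of moments and bisect the pieces repeatedly. When a crowded node has an uncrowded child, its other child is predicted by subtraction. A long path of crowded nodes then costs little more than a single node.

*Blocks:* The unpredictable entries lie in $O(k/\ell)$ blocks of logarithmic length $\ell$. Locating a block costs no more than reading it. This removes the factor $\log(n/k)$.

### B. Putting the pieces together

*Interference phase:* The intensities give most entries of a linear sketch, up to a global phase.

*Refinement phase:* We predict $Wx$, subtract the prediction from the sketch, and decode the block-sparse remainder. Each round halves $\delta$. All rounds use the same $O(k)$ measurements.

*Cleaning-up phase:* Smaller sketches correct the few coordinates that remain wrong.

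### C. Origins of the ingredients

Running Prony's method inside buckets appears in [3]. Trees of moments are familiar from the fast multipole method [16], and Indyk and Price [17] compress a weighted tree transform. Geometric weights with successive decoding come from superposition coding [18]. The block code follows Alon, Edmonds and Luby [19], and the flat predictor is a noisy form of shift-register synthesis [20]. The interference phase is the polarization method of [21], placed in front of a linear sketch as in [6]. The shrinking cleaning-up stages follow the geometric decay of [1].

The new ingredients are the prediction loop and its accounting, in Lemmas 9–11.

## III. Graph Properties

### A. The hashing graph

Fix a number of blocks $Q$, a block length $\ell$, and reals $\epsilon,s,\Gamma$ with
$$0<\epsilon\le\tfrac1{100},\qquad 1\le s\le Q,\qquad \Gamma\ge1/\epsilon,\qquad \ell\ge\epsilon^{-4}\ln(e\Gamma Q/s).\tag{1}$$
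Put
$$D=\Big\lceil\frac{\ell}{1-12\epsilon}\Big\rceil,\qquad M_0=\max\Big\{1,\Big\lfloor\frac{\epsilon^4s}{2\Gamma}\Big\rfloor\Big\},\qquad M=DM_0.$$
There are $D$ tables of $M_0$ *cells* each. Every block is joined to one cell of each table, uniformly and independently. For a set $Z$ of cells, a block is *$Z$-bad* if more than $(|Z|/M+\epsilon^2)D$ of its cells lie in $Z$.

**Lemma 3.** *With probability at least $1-e^{-M}$, every $Z$ has at most $s/\Gamma$ bad blocks.*

*Proof.* If $M_0=1$, no block is bad. Otherwise let $K=\lfloor s/\Gamma\rfloor+1$, so $K\ge2M_0/\epsilon^4$. For fixed $Z$, blocks are bad independently, each with probability at most $e^{-2\epsilon^4D}$ by Hoeffding's inequality. By (1), the probability that some $Z$ has $K$ bad blocks is at most
$$2^M(eQ/K)^Ke^{-2\epsilon^4DK}\le2^Me^{-\epsilon^4DK}\le e^{-M}.\qquad\blacksquare$$

From now on every hashing graph is assumed to have this property.

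### B. The forest

Let $\ell$ be a multiple of 4, let $B=\ell^2$, and suppose $k\ge B$. Let $N=2^h$ be the least power of two with $N\ge nB/k$. After padding with zeros, split the coordinates into at most $2k/B$ *buckets* of size $N$. Bisecting each bucket repeatedly gives a binary tree with depths $0,\dots,h$. Nodes are identified with sets of coordinates.

For a $k$-sparse $x$, let $c(v)$ be the number of non-zero entries in $v$. Call $v$ *heavy* if $c(v)>B/8$, and *light* otherwise. A heavy node is *ordinary* if it has one heavy child $v^+$ and one light child $v^-$.

**Lemma 4.** *There are at most $8(h+1)k/B$ heavy nodes, and at most $16k/B$ of them are not ordinary. The ordinary nodes split into at most $24k/B$ downward paths, called segments, on each of which $\sum_vc(v^-)\le B/4$.*

*Proof.* The minimal heavy nodes are disjoint, so there are at most $8k/B$ of them. Every heavy node contains one, and they are at least as numerous as the nodes with two heavy children. This gives the first two bounds.

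Each maximal path of ordinary nodes ends just above a heavy node that is not ordinary. Cut each such path greedily into pieces with $\sum c(v^-)\le B/4$. Since each $c(v^-)\le B/8$, every piece but the last has sum greater than $B/8$. The sets $v^-$ are disjoint, so there are at most $8k/B$ such pieces. ∎

### C. The interference graph

Let $\gamma=10^{-4}$. For every $P\ge1/\gamma$ there is a graph on $P$ vertices with $O(P)$ edges in which any two disjoint sets of at least $\gamma P$ vertices are joined by an edge. By the expander mixing lemma, a constant-degree expander with normalized second eigenvalue below $\gamma$ will do [22].

## IV. Measurement Design

The *moments* of $u\in\mathbb R^U$ are
$$\mu_i(u)=\sum_{j=1}^Uu_j(j/U)^i,\qquad i\ge0.$$
They satisfy $|\mu_i(u)|\le\|u\|_1$. Put $\Lambda(U,R)=(2U)^{7R}$. The next two lemmas are proved in the Appendix.

**Lemma 5 (Prony's method with noise).**

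*(a) If $u\in\mathbb R^U$ is $r$-sparse, $r\ge1$ and $a+r\le R$, then $\|u\|_1\le(2U)^R\max_{a\le i<a+r}|\mu_i(u)|$.*

*(b) There is an algorithm* Prony *that takes $y_0,\dots,y_{R-1}$ and a set $I\subseteq[U]$ with $|I|\le R$, empty by default. In $\mathrm{poly}(R,\log 2U)$ operations it returns $\hat u$ with at most $(R-|I|)/2$ non-zero entries outside $I$. It returns $0$ if $y=0$. If $|I|+2|\mathrm{supp}(u)\setminus I|\le R$ and $|y_i-\mu_i(u)|\le\delta$ for all $i$, then $\|\hat u-u\|_1\le\Lambda(U,R)\delta$.*

**Lemma 6 (Short code).** *For $D>\ell$ there is a linear map $\mathrm{Enc}:\mathbb R^\ell\to\mathbb R^D$ with $\|\mathrm{Enc}(u)\|_1\le D^{O(D)}\|u\|_\infty$. Given a vector within $\delta$ of $\mathrm{Enc}(u)$ in all but $(D-\ell)/2$ entries, one can compute $u$ to entrywise accuracy $D^{O(D)}\delta$ in $\mathrm{poly}(D)$ operations. The zero vector decodes to zero.*

The measurements are assembled from four kinds of rows. The weight $\eta\in(0,1)$ is chosen in Section V-E.

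**1) Tree moments.** For each node $v$ of the forest, of depth $d$, and each $0\le i<B$, set
$$(Wx)_{v,i}=\eta^{d\ell+\lfloor i/\ell\rfloor}\mu_i(x_v).$$
Moments are taken within the bucket, so $U=N$. Each node contributes $\ell$ blocks of $\ell$ consecutive moments.

**2) Flat moments.** These replace the tree moments in Theorem 2(b). Split the coordinates into buckets of a size $N$ divisible by $\ell$. For each bucket $v$ and $0\le i<2N$, set
$$(Wx)_{v,i}=\eta^{\lfloor i/\ell\rfloor}\mu_i(x_v).$$
Again $\ell$ consecutive moments form a block.

**3) Cell rows.** Given a hashing graph, define a matrix $G$ acting on $Q$ blocks of length $\ell$. Put
$$R=\lfloor(1+\epsilon)s/M_0\rfloor,\qquad U=\lceil Q/(\epsilon M_0)\rceil.$$
Encode each block into $D$ symbols by Lemma 6, and send its $i$-th symbol to its cell in table $i$. A cell lists its symbols as a vector in $\mathbb R^U$, padded with zeros, and outputs the first $R$ moments. A cell joined to more than $U$ blocks is *oversized* and outputs zeros.

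Since $D\le(1+15\epsilon)\ell$, the matrix $G$ has at most $(1+17\epsilon)s\ell$ rows. Since $M_0\ge\epsilon^4s/(4\Gamma)$, we have $R=O(\Gamma\epsilon^{-4})$ and $\log(2U)=O(\ell)$.

**4) Intensity rows.** For a linear sketch $w\in\mathbb C^P$, measure $|w_u|$ at each vertex $u$ of the interference graph. Measure $|w_u+w_v|$ and $|w_u+\iota w_v|$ on each edge $uv$.

## V. Reconstruction Algorithm

Two vectors of blocks are *$(\delta,\beta)$-close* if they differ entrywise by at most $\delta$ outside at most $\beta$ *exceptional* blocks.

### A. Interference phase

**Lemma 7.** *Suppose the intensity rows of $w\in\mathbb C^P$ are known with entrywise error at most $\nu$. In $O(P\log P)$ operations one can find $w'$ such that, for some $\Theta$, all but $8\gamma P$ vertices satisfy $|w'_u-e^{\iota\Theta}w_u|=O(P\nu)$.*

*Proof.* Let $b_u,b_{uv},b'_{uv}$ be the observations, with negative values replaced by zero. Let $g=\lceil\gamma P\rceil$. Let $V$ consist of the $3g$ vertices with largest $b_u$, and put $a=\min_Vb_u$. If $a\le2\nu$, output zero. This is within $3\nu$ of $w$ outside $V$.

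Suppose $a>2\nu$. The graph induced on $V$ has a component $V_0$ with at least $g$ vertices. Otherwise its components could be gathered into two non-adjacent sets of at least $g$ vertices each. Fewer than $g$ vertices outside $V$ have no neighbour in $V_0$.

On each edge put
$$Y_{uv}=\tfrac12(b_{uv}^2-b_u^2-b_v^2)+\tfrac\iota2(b_{uv}'^2-b_u^2-b_v^2),\qquad Y_{vu}=\overline{Y_{uv}}.$$
Then $|Y_{uv}-w_u\bar w_v|=O(\nu(|w_u|+|w_v|+\nu))$. On $V$ we have $|w_u|\ge a/2$. So on edges inside $V_0$, the phase of $Y_{uv}$ is within $O(\nu/a)$ of that of $w_u\bar w_v$. Multiplying these phases along a spanning tree gives unit numbers $\omega_v$ with
$$\big|\omega_v-e^{\iota\Theta}w_v/|w_v|\big|=O(P\nu/a),\qquad v\in V_0.$$

For $u\notin V$ with a neighbour $v\in V_0$, set $w'_u=Y_{uv}\omega_v/b_v$. Here $|w_u|\le2a$ and $Y_{uv}/b_v=w_u\bar w_v/|w_v|+O(\nu)$, so the error is $O(P\nu)$. Fewer than $4g\le8\gamma P$ vertices remain, and we set them to zero. ∎

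The remaining steps of this section act on real vectors.

### B. Decoding the cells

**Lemma 8.** *There is $\Lambda_G=2^{O(\ell(\Gamma\epsilon^{-4}+\log\ell))}$ with the following property. Let $I,S$ be sets of blocks with $|I|+2|S\setminus I|\le s$. Suppose the entries of $r$ outside $I\cup S$ are at most $\delta$ in modulus, and so are the entries of $e$ outside $\epsilon M$ cells. From $Gr+e$ and $I$ one can compute $\hat r$ that is $(\Lambda_G\delta,s/\Gamma)$-close to $r$. This takes $s\cdot\mathrm{poly}(\ell,\Gamma)$ operations, and $\hat r$ has $O(s\ell)$ non-zero blocks.*

*Proof.* Run Prony in each cell that is not oversized, giving it the positions of the blocks of $I$. Skip cells with more than $R$ such positions. Then decode each block by Lemma 6. At most $MR=O(s\ell)$ symbols are non-zero, and only their blocks need processing.

Give cost 1 to blocks in $I$, cost 2 to blocks in $S\setminus I$, and cost 0 to the rest. A cell is *overloaded* if its blocks have total cost above $R$, and hence above $(1+\epsilon)s/M_0$. Let $\alpha M$ cells be overloaded. Applying Lemma 3 to these cells and adding their costs gives
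$$\alpha(1+\epsilon)sD\le(\alpha+\epsilon^2)sD+2D\beta_0,$$
where $\beta_0$ is the number of bad blocks. We use the following sharper form of Lemma 3 to control $\beta_0$.

**Convention.** *Whenever a cell matrix is built with parameter $\Gamma$, we require $\Gamma\ge\epsilon^{-2}$ in addition to (1).*

Then $\beta_0\le s/\Gamma\le\epsilon^2s$, and so $\alpha\le3\epsilon$.

At most $\epsilon M$ cells are oversized, and at most $\epsilon M$ have noise above $\delta$. Let $Z$ be the union of the three families, so $|Z|\le5\epsilon M$. In a cell outside $Z$, the noise and the blocks outside $I\cup S$ change each moment by at most $UD^{O(D)}\delta$. By Lemma 5, every symbol of that cell is recovered to accuracy $\Lambda(U,R)UD^{O(D)}\delta$.

By Lemma 3, all but $s/\Gamma$ blocks have at most $6\epsilon D\le(D-\ell)/2$ cells in $Z$. Lemma 6 decodes these blocks to the stated accuracy. ∎

### C. Prediction on the forest

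The input is $\delta$ and a vector $z$ that is $(\delta,\beta)$-close to $Wx$, where $x$ is $k$-sparse. Removing the weights gives estimates $a_i(v)$ of $\mu_i(x_v)$.

Fix an internal node $v$ whose children have depth $d$, and write
$$\tau_i=\delta\eta^{-d\ell-\lfloor i/\ell\rfloor},\qquad\tau_*=\eta\tau_0,\qquad\Lambda=\Lambda(N,B).$$
Outside exceptional blocks, the $i$-th estimate at a child of $v$ has error at most $\tau_i$. Every estimate at a depth less than $d$ has error at most $\tau_*$, and $\tau_*\le\eta\tau_i$.

The moments of the children of $v$ are predicted by the first rule that applies.

**Rule 1 ($v$ looks light).** Run Prony on the first $B/4$ estimates at $v$, and let $u$ be the result restricted to $v$. Test whether, for all $i<B$ and both children $v'$,
$$|\mu_i(u)-a_i(v)|\le2\Lambda\tau_*,\qquad|\mu_i(u_{v'})-a_i(v')|\le2\Lambda\tau_i.$$
If so, predict $\mu_i(u_{v'})$ for each child $v'$.

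**Rule 2 (a child looks light).** For $r=0,1,\dots,B/8$ and each child $v'$, let $u$ be the output of Prony on the first $2r$ estimates at $v'$. Take $u=0$ if $r=0$. Stop at the first pair $(r,v')$ with
$$|\mu_i(u)-a_i(v')|\le2\Lambda\tau_i\qquad(2r\le i<B).$$
Predict $\mu_i(u)$ for $v'$, and $a_i(v)-\mu_i(u)$ for the other child.

If neither rule applies, predict zero. Roots are also predicted by zero. Restoring the weights gives a vector $\hat w$.

If all estimates at $v$ and its children vanish, Rule 1 predicts zero. Hence the work is $\mathrm{poly}(\ell,h)$ per non-zero block of $z$.

**Lemma 9.** *Suppose $h<\ell$, and put $\Lambda_P=20\Lambda^3$. Then $\hat w$ is $(\Lambda_P\eta\delta,\ C_0k/\ell+4\ell\beta)$-close to $Wx$, for an absolute constant $C_0\ge1$.*

*Proof.* Call the prediction of an $i$-th moment *accurate* if its error is at most $\Lambda_P\eta\tau_i$. Lemma 5(a) gives the following fact.

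**(F)** If $f$ is $r$-sparse and $|\mu_i(f)|\le K\tau_i$ for $a\le i<B$, then $|\mu_i(f)|\le K\Lambda\eta\tau_i$ for $a+r+\ell\le i<B$.

Indeed, for such $i$ and $r\ge1$ we have $\|f\|_1\le K\Lambda\tau_{a+r-1}\le K\Lambda\eta\tau_i$.

Call $v$ *spoiled* if it or one of its children has an exceptional block. There are at most $2\beta$ spoiled nodes, and their children have at most $4\ell\beta$ blocks. We give up on these blocks.

If $v$ is light and unspoiled, the vector in Rule 1 satisfies $\|u-x_v\|_1\le\Lambda\tau_*$. The test passes, and all predictions are accurate.

We also give up on the roots and on the children of heavy nodes that are not ordinary. By Lemma 4 these hold $O(k)$ moments.

It remains to treat an unspoiled ordinary node $v$. Fix its segment and put $c=c(v^-)$. The pair $(c,v^-)$ passes the test of Rule 2. So one of the rules applies, and if it is Rule 2 then $r\le c$. Under either rule the two predictions add up to $\mu_i(x_v)$ within $3\Lambda\tau_*$. It therefore suffices to bound the error at one child by $15\Lambda^3\eta\tau_i$.

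*Case 1: Rule 2 selects $v^-$.* The vector $u-x_{v^-}$ is $2c$-sparse, and its moments are at most $3\Lambda\tau_i$ for $i\ge2c$. By (F), the predictions are accurate for $i\ge4c+\ell$.

*Case 2: Rule 2 selects $v^+$.* Give up on the children of the first such node in the segment. For a later one, let $\bar v$ be the preceding node of this case. Let $\bar u$ be its vector, and put $\bar c=c(\bar v^-)$.

Write $x_{\bar v^+}=x_{v^+}+x'$. The vector $x'$ lives on the light children of the nodes after $\bar v$, up to and including $v$. Let $c'\ge c$ be its sparsity. The error at $v^+$ is
$$\mu_i(u-x_{v^+})=\mu_i(u-\bar u+x')+\mu_i(\bar u-x_{\bar v^+}).$$
The left side is at most $3\Lambda\tau_i$ for $i\ge2c$. The last term is at most $3\Lambda\tau_*$ for $i\ge2\bar c$, because $\bar v^+$ has depth less than $d$.

So the $(\bar c+2c')$-sparse vector $u-\bar u+x'$ has moments at most $6\Lambda\tau_i$ for $i\ge2\bar c+2c'$. By (F), the error is at most $9\Lambda^2\eta\tau_i$ for $i\ge3\bar c+4c'+\ell$. Over the segment, the numbers $\bar c$ add up to at most $B/4$, and so do the numbers $c'$.

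*Case 3: Rule 1 applies.* Let $\bar v$ be the first node of this case in the segment, with vector $\bar u$. Write $x_{\bar v}=x_v+x'$, where $x'$ is $B/4$-sparse and vanishes on $v$.

The vector $u-\bar u+x'=(u-x_v)-(\bar u-x_{\bar v})$ is $B/2$-sparse, and its first $B$ moments are at most $6\Lambda\tau_*$. Lemma 5(a), followed by restriction to $v^-$, gives
$$\|u_{v^-}-\bar u_{v^-}\|_1\le6\Lambda^2\tau_*.$$
Let $c''$ be the sparsity of $\bar u_{v^-}$. The test gives $|\mu_i(u_{v^-}-x_{v^-})|\le3\Lambda\tau_i$. Hence the $(c+c'')$-sparse vector $\bar u_{v^-}-x_{v^-}$ has moments at most $9\Lambda^2\tau_i$.

By (F), the error at $v^-$ is at most $15\Lambda^3\eta\tau_i$ for $i\ge c+c''+\ell$. The sets $v^-$ are disjoint, so over the segment the numbers $c''$ add up to at most $B/8$.

In every case the inaccurate predictions lie in an initial range of moments. A segment with $t$ nodes thus contributes $O(B/\ell+t)$ blocks. By Lemma 4, all segments together contribute $O(k/\ell+(h+1)k/B)=O(k/\ell)$ blocks. ∎

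### D. Prediction on flat buckets

Here the predictor also names a set $I$ of blocks to be treated as erasures. This is what produces the constant 2.

**Lemma 10.** *Let $W$ consist of flat moments, let $x$ be $k$-sparse, and let $z$ be $(\delta,\beta)$-close to $Wx$. There is $\Lambda_P=2^{O(N^2)}$, independent of $\eta$, for which the following holds. In polynomial time one can compute $\hat w$ and $I$ such that the set $S$ of blocks where $\hat w-Wx$ has an entry above $\Lambda_P\eta\delta$ in modulus satisfies*
$$|I|+2|S\setminus I|\le2k/\ell+2\lceil n/N\rceil+4N\beta/\ell.$$

*Proof.* Fix a bucket $v$. Let $a_i$ be the unweighted estimates, and put $\tau_i=\delta\eta^{-\lfloor i/\ell\rfloor}$. By least squares, find the least $r\in\{0,\dots,N\}$ for which some monic polynomial $q=\sum_tq_tX^t$ of degree $r$ satisfies
$$\sum_tq_t^2+\sum_{i=r}^{2N-1}\tau_i^{-2}\Big(\sum_{t=0}^rq_ta_{i-r+t}\Big)^2\le4^N(2N+1).\tag{2}$$
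Predict $\hat\mu_i=a_i$ for $i<r$, and continue by the recurrence $\sum_tq_t\hat\mu_{i-r+t}=0$. Put the first $\lceil2r/\ell\rceil$ blocks in $I$. If there is no such $r$, predict zero.

A bucket with an exceptional block contributes at most $4N/\ell$ to $|I|+2|S\setminus I|$. Consider any other bucket, with $c$ non-zero entries.

The polynomial $q^*=\prod_{j\in\mathrm{supp}(x_v)}(X-j/N)$ annihilates the true moment sequence $\mu_i$. Its coefficients have $\ell_1$ norm at most $2^N$. So $q^*$ satisfies (2), and $r\le c$.

By (2), the coefficients of $q$ are at most $2^{O(N)}$, and the $i$-th inner sum is at most $2^{O(N)}\tau_i$. Since $\tau_i$ is non-decreasing, induction on $i$ gives $|\hat\mu_i-a_i|\le2^{O(N^2)}\tau_i$. The same bound follows for $|\hat\mu_i-\mu_i|$.

The sequence $\hat\mu_i-\mu_i$ is annihilated by $qq^*$, which is monic of degree $c+r$ with coefficients at most $2^{O(N)}$. Its first $c+r$ terms therefore control all the others:
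$$|\hat\mu_i-\mu_i|\le2^{O(N^2)}\tau_{c+r-1}\qquad(i<2N).$$
If $c=0$, the sequence is zero. Thus only the first $\lceil(c+r)/\ell\rceil$ blocks can lie in $S$. The bucket contributes at most
$$2\lceil(c+r)/\ell\rceil-\lceil2r/\ell\rceil\le2c/\ell+2.$$
Summing over buckets proves the lemma. ∎

### E. Refinement phase

Call $(s,\Gamma)$ *admissible* if the predictor guarantees $|I|+2|S\setminus I|\le s$ whenever $\beta\le s/\Gamma$. For tree moments, $I$ is empty and $S$ is the set of exceptional blocks in Lemma 9.

Neither $\Lambda_P$ nor $\Lambda_G$ depends on $\eta$, so we may set
$$\eta=1/(4\Lambda_P\Lambda_G).$$
Given $y$ and $\nu$, start with $z=0$ and $\delta=N$. While $\delta\ge4\Lambda_G\nu$, repeat these steps.

1. Compute the prediction $(\hat w,I)$ from $(z,\delta)$.
2. Apply Lemma 8 to $y-G\hat w$ and $I$, obtaining $\hat r$.
3. Set $z=\hat w+\hat r$, and delete its entries of modulus at most $\delta/4$.
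4. Halve $\delta$.

**Lemma 11.** *Let $(s,\Gamma)$ be admissible, and let $x$ be real and $k$-sparse with $\|x\|_\infty\le1$. Suppose $y$ is within $\nu$ of $GWx$ outside $\epsilon M$ cells. Then the final $z$ is $(4\Lambda_G\nu,s/\Gamma)$-close to $Wx$. After each round, $z$ has at most $s/\Gamma$ non-zero blocks on which $Wx$ vanishes.*

*Proof.* We show that $z$ is always $(\delta,s/\Gamma)$-close to $Wx$. This holds initially because $\|Wx\|_\infty\le N$.

In a round, the entries of $r=Wx-\hat w$ outside $I\cup S$ are at most $\Lambda_P\eta\delta=\delta/(4\Lambda_G)$. This quantity is at least $\nu$. By Lemma 8, $\hat w+\hat r$ is $(\delta/4,s/\Gamma)$-close to $Wx$. Step 3 raises the error to at most $\delta/2$. It also clears every non-exceptional block on which $Wx$ vanishes. ∎

## VI. Parameters Design

### A. Tree moments

Let $\epsilon=1/100$. Let $\ell$ be a multiple of 4 with $\ell\ge C\log_2(2n/k)$, for a large absolute constant $C$. Assume $k\ge\ell^2$, and set
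$$s=4C_0k/\ell,\qquad\Gamma=16\ell.$$
Then $h<\ell$, $n\ell\le Q\le6n\ell$, and $\Gamma Q/s=O(\ell^3n/k)$. So (1) holds and $\Gamma\ge\epsilon^{-2}$. The pair is admissible by Lemma 9, since
$$2(C_0k/\ell+4\ell s/\Gamma)=s.$$

The matrix $GW$ has $O(k)$ rows. They form $\Theta(k/\ell)$ cells with $O(\ell)$ rows each. Also $\log\Lambda_P=O(\ell^3)$ and $\log\Lambda_G=O(\ell^2)$.

The entry of $Wx$ at the leaf $\{j\}$ with $i=0$ is $\eta^{h\ell}x_j$. Under the hypotheses of Lemma 11, reading the leaves of $z$ gives $x'$ with
$$|x'_j-x_j|\le2^{O(\ell^5)}\nu\quad\text{for all but }s/\Gamma=O(k/\ell^2)\text{ coordinates.}\tag{3}$$

The vector $Wx$ has at most $k(h+1)\ell$ non-zero blocks. By Lemma 11, each round therefore takes $k\,\mathrm{poly}(\ell)$ operations. There are $O(\ell+\log(2+1/\nu))$ rounds.

### B. Flat moments

Let $\epsilon\le1/100$ and $\lambda=n/(\epsilon k)$, so that $\lambda\ge1/\epsilon$. Assume $\lambda^6\le k\le n/2$, and set
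$$\ell=\lceil\epsilon^{-4}\ln(e\lambda^5)\rceil,\qquad N=\ell\lceil\lambda\rceil,\qquad s=(2+5\epsilon)k/\ell,\qquad\Gamma=\lambda^4.$$
Then $\ell\le\lambda^5\le\epsilon k$, $N\le2n$, and $\lceil n/N\rceil\le2\epsilon k/\ell$. Also $s\le Q\le6n/\ell\le\lambda s$. So (1) holds and $\Gamma\ge\epsilon^{-2}$.

Since $4Ns/(\Gamma\ell)\le24k/(\lambda^3\ell)\le\epsilon k/\ell$, Lemma 10 shows that the pair is admissible. The matrix $GW$ has at most
$$(1+17\epsilon)(2+5\epsilon)k\le(2+40\epsilon)k$$
rows.

After refinement, run Prony on the $2N$ moment estimates of each bucket. Since $\log(1/\eta)=\lambda^{O(1)}$, this gives $x'$ with
$$|x'_j-x_j|\le2^{\lambda^{O(1)}}\nu\quad\text{for all but }Ns/\Gamma\le6k/\lambda^3\text{ coordinates.}\tag{4}$$

## VII. Performance of the Algorithm (Proofs of the Theorems)

### A. Proof of Theorem 1

Use Section VI-A with $\ell=\Theta(\log n)$ and $\ell\ge C\log_2(2n)$. Assume first that $k\ge\ell^2$.

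**Number of measurements:** Stage 0 of the linear sketch is $GWx$.

For the cleaning-up stages, put $k_1=\lfloor s/\Gamma\rfloor$ and $k_{j+1}=\lfloor k_j/2\rfloor$. For each $j$ with $k_j\ge1$, stage $j$ applies a cell matrix to the $n$ blocks $(x_i,0,\dots,0)$. Its parameters are $\epsilon=1/100$, $s_j=2k_j$ and $\Gamma_j=10^4$, which satisfy (1) and $\Gamma_j\ge\epsilon^{-2}$. There are $O(\log k)$ such stages. Each has $O(k/\ell)$ cells with $O(1)$ rows per cell.

Let $M^{(j)}$ be the number of cells in stage $j$, and let $M^*=\max_jM^{(j)}=O(k/\ell)$. For $0\le t<M^*$, form a *packet* that contains cell number $t\bmod M^{(j)}$ of every stage $j$. A packet has length $O(\ell)$.

Encode each packet to three times its length by Lemma 6. Together the encoded packets form $w=Fx\in\mathbb C^P$, where $F$ is real and $P=O(k)$. Let $A$ consist of the intensity rows of $w$, divided by a factor $2^{O(\ell^2)}$ that makes all entries at most 1 in modulus. Then $m=O(k)$.

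Each hashing graph fails Lemma 3 with probability at most $e^{-\ell}$. So all of them succeed with probability at least $1-1/n$. This event does not involve $x$ or $e$.

**Correctness:** The observations are entrywise within $\nu$ of $|Ax_{[k]}|$. Lemma 7 recovers $F(e^{\iota\Theta}x_{[k]})$ to accuracy $2^{O(\ell^2)}\nu$, outside $8\gamma P$ entries. Since $F$ is real, we treat the real and imaginary parts separately. Let $\xi$ be either part of $e^{\iota\Theta}x_{[k]}$. It is $k$-sparse, and $\|\xi\|_\infty\le1$.

Decode each packet. Decoding fails only if more than a third of the packet's entries are wrong, so at most $24\gamma M^*$ packets fail.

Each cell of stage $j$ has at least $M^*/(2M^{(j)})$ copies. Take their entrywise median. It is accurate unless at least half of the copies lie in failed packets. So at most $96\gamma M^{(j)}\le\epsilon M^{(j)}$ cells of stage $j$ are wrong. All other cells have error $2^{O(\ell^2)}\nu$.

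Run the refinement phase on stage 0 with this noise bound. By (3), it estimates $\xi$ to accuracy $2^{O(\ell^5)}\nu$ outside $k_1$ coordinates.

For $j=1,2,\dots$, subtract the sketch of the current estimate from stage $j$. Apply Lemma 8 with $I=\emptyset$, and add the first entries of the decoded blocks to the estimate. The number of wrong coordinates falls from at most $k_j$ to at most $\lfloor s_j/\Gamma_j\rfloor\le k_{j+1}$. The error elsewhere grows by a factor $2^{O(\ell\log\ell)}$.

After $O(\log k)$ stages no coordinate is wrong, and the entrywise error is still $2^{O(\ell^5)}\nu$. Combining the two parts gives $\mathrm{dist}(\hat x,x)\le2^{O(\log^5n)}\nu$.

**Decoding complexity:** The interference phase, the packets and the cleaning-up stages take $k\,\mathrm{poly}(\ell)$ operations. All estimates are stored as sparse lists of at most that length. Section VI-A bounds the refinement phase by $k\,\mathrm{poly}(\ell)\log(2/\nu)$ operations.

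**Small sparsity:** If $k<\ell^2$, use a single packet holding the first $2k$ moments of $x$, padded to length at least $1/\gamma$. Lemmas 7, 6 and 5 give sensitivity $(2n)^{O(k)}=2^{O(\log^3n)}$. This uses $O(k)$ measurements and $\mathrm{polylog}\,n$ operations. ∎

### B. Proof of Theorem 2

Since $\Phi$ is real, it suffices to treat real signals. For (a), use Section VI-A with $\ell=\Theta(\log(2n/k))$. For (b), use Section VI-B. We may assume that $\epsilon$ is below a small absolute constant, and we rescale it at the end. Write $\kappa_1,\kappa_2,\dots$ for quantities that obey the claimed bound on $\kappa$.

**Boundary cases:** If $k>n/2$, take the identity matrix. Suppose instead that $k<\ell^2$ in (a), or $k<\lambda^6$ in (b). Take the first $2k$ moments, scaled by $1/\sqrt{2k}$. Lemma 5 gives sensitivity $(2n)^{O(k)}$, which is within the claimed bound.

**Number of measurements:** Let $k'=\lceil s/\Gamma\rceil$ in (a), and $k'=\lceil6k/\lambda^3\rceil$ in (b).

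We use the following standard result [8]. There is a real matrix $\Psi$ with $O(k'\log(en/k'))$ rows and columns of norm at most 1, such that for all $u$ and all $\|e\|_2\le\nu$, basis pursuit recovers $u$ from $\Psi u+e$ with Euclidean error $O(\sigma_{k'}(u)/\sqrt{k'}+\nu)$.

The matrix $\Psi$ has $O(k)$ rows in (a). In (b) it has $O(k\lambda^{-3}\log\lambda)\le\epsilon k$ rows. By Lemma 6, the columns of $GW$ have $\ell_1$ norm at most some $\kappa_1$.

Let $\Phi$ stack $GW/(2\kappa_1)$ and $\Psi/2$. It has $O(k)$ rows in (a), and at most $(2+41\epsilon)k$ rows in (b).

**Correctness:** After rescaling, the first group of measurements differs from $GWx_{[k]}$ by $O(\kappa_1\sqrt k\,\nu)$ in $\ell_1$ norm. The number of cells satisfies $M\ge\epsilon^4s\ell/(4\Gamma)\ge\epsilon^4k/(2\Gamma)$. By Markov's inequality, the entrywise error is at most $\kappa_2\nu/\sqrt k$ outside $\epsilon M$ cells.

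By (3) or (4), we obtain $x'$ within $\kappa_3\nu/\sqrt k$ of $x_{[k]}$ outside $k'$ coordinates. Hence
$$\frac{\sigma_{k'}(x-x')}{\sqrt{k'}}\le\sqrt{\frac k{k'}}\Big(1+\frac nk\kappa_3\Big)\nu\le\kappa_4\nu.$$
Subtract $\Psi x'$ from the rescaled second group of measurements. Basis pursuit then recovers $x-x'$ with error $O(\kappa_4\nu)$. All steps take polynomial time.

**Intensity measurements:** We use the PhaseLift guarantee of [23], in the form stated in [6, Theorem 2], together with the standard singular value bounds for Gaussian matrices. They give a complex matrix $H$ with $O(m)$ rows such that $\|Hw\|_2=\Theta(\|w\|_2)$ for all $w\in\mathbb C^m$. Moreover, every $w\neq0$ is recovered in polynomial time from $|Hw|^2+f$, up to a global phase, with error $O(\|f\|_1/\|w\|_2)$.

Let $w=\Phi x$ and $b=|Hw|+e$. If $\|b\|_2\le2\nu$, then zero approximates $w$ within $O(\nu)$. Otherwise $\|w\|_2=\Omega(\nu)$ and
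$$\|b^2-|Hw|^2\|_1\le2\nu\|Hw\|_2+\nu^2=O(\nu\|w\|_2).$$
In both cases we obtain $\Phi(e^{\iota\Theta}x)$ within $O(\nu)$, and part (a) applies. A constant rescaling normalizes the columns of $H\Phi$. ∎

## VIII. Conclusion

A single matrix with $O(k)$ rows allows phase retrieval of all $k$-sparse signals in nearly linear time, with a polylogarithmic loss of precision. At every fixed density $k/n$, stable and uniform compressive sensing is possible in polynomial time with $(2+\epsilon)k$ rows.

The constants are large, and the results are asymptotic. Two questions remain open here.

The first is the optimal sensitivity. A matrix with normalized columns maps $(n/k)^{\Omega(k)}$ well-separated sparse unit vectors into a ball of constant radius. Comparing volumes shows that $O(k)$ rows force $\log\kappa=\Omega(\log(n/k))$ for large $n/k$. Our upper bound is the fifth power of this.

The second is whether $(2+\epsilon)k$ rows and quasi-polynomial sensitivity can be achieved together by an efficient decoder.

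## IX. Appendix

### A. Proof of Lemma 5

Write $\theta_j=j/U$. For a polynomial $q$, let $\|q\|_1$ be the $\ell_1$ norm of its coefficients. A Lagrange basis polynomial on $r$ of the points $\theta_j$ has norm at most $(2U)^{r-1}$.

(a) Combine the moments $\mu_a,\dots,\mu_{a+r-1}$ using the Lagrange basis on the support of $u$. This gives
$$|u_j|\theta_j^a\le(2U)^{r-1}\max_{a\le i<a+r}|\mu_i(u)|.$$
Now use $\theta_j\ge1/U$ and sum over $j$.

(b) Let $t=\lfloor(R-|I|)/2\rfloor$ and $q_I=\prod_{j\in I}(X-\theta_j)$. Define a linear functional by $\mathcal L(X^i)=y_i$ for $i<R$. The algorithm has three steps.

1. Find $q$ of degree at most $t$ with $\|q\|_1=1$ and $\mathcal L(qq_IX^i)=0$ for $0\le i<t$. These are $t$ homogeneous equations in $t+1$ unknowns.
2. Compute $J=\{j:|q(\theta_j)|\le(2U)^{-R-1}\}$.
3. Return the vector $\hat u$ supported on $K=I\cup J$ with $\mu_i(\hat u)=y_i$ for $i<|K|$.

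We have $|J|\le t$, since otherwise interpolation at $t+1$ points of $J$ would give $\|q\|_1<1$. So $|K|\le R$. To find $J$, locate the real roots of $q\pm(2U)^{-R-1}$ among the grid points by Sturm sequences and bisection. All steps take $\mathrm{poly}(R,\log2U)$ operations.

Under the hypotheses, the vector $(u_jq(\theta_j)q_I(\theta_j))_j$ is $t$-sparse. Its first $t$ moments are at most $2^R\delta$, so by (a) its entries are at most $(2U)^R2^R\delta$.

For $j\notin K$ we have $|q_I(\theta_j)|\ge U^{-R}$ and $|q(\theta_j)|>(2U)^{-R-1}$. Hence $|u_j|\le(2U)^{3R+1}\delta$. The first $|K|$ moments of $\hat u-u_K$ are then at most $(2U)^{3R+2}\delta$. A second use of (a) gives
$$\|\hat u-u\|_1\le(2U)^{4R+3}\delta\le\Lambda(U,R)\delta.\qquad\blacksquare$$

### B. Proof of Lemma 6

Append to $u$ the unique $D-\ell$ entries that make the first $D-\ell$ moments vanish. Lemma 5(a) bounds these entries by $(2D)^D\|u\|_1$ in $\ell_1$ norm.

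The received vector is $\mathrm{Enc}(u)+f+e$, where $f$ is $(D-\ell)/2$-sparse and $\|e\|_\infty\le\delta$. Its first $D-\ell$ moments are within $D\delta$ of those of $f$. Recover $f$ by Prony, subtract it, and read the first $\ell$ entries. ∎
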